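\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Cu}{\mathcal C}
\newcommand{\m}{\bm m}
\newcommand{\n}{\bm n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}

\title{On the Resnikoff--Salda\~na Conjecture for Hermitian Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
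Let $E$ be an imaginary quadratic field. Let $F$ be a non-zero Hermitian cusp form over $E$ of degree $n$, weight $k$ and arbitrary level. The Hermitian version of the Resnikoff--Salda\~na conjecture bounds the Fourier coefficients of $F$ by $(\det T)^{(k-n)/2+\varepsilon}$. We prove that for $n\ge7$ every such $F$ violates this bound at some cusp. If $F$ satisfies the Ramanujan conjecture at almost all primes, then the exponent has to be raised by at least $(n-10)/16$.
\end{abstract}

\noindent\textbf{Keywords}: Hermitian modular forms, Fourier coefficients, Fourier--Jacobi expansion, theta lifting.

\section{Introduction}

A basic problem on cusp forms of higher degree is to find the true size of their Fourier coefficients. In degree one it is solved by Deligne's bound for the Hecke eigenvalues. For Siegel cusp forms of degree $n$ and weight $k$, Resnikoff and Salda\~na \cite[Conjecture IV]{RS} proposed the bound $(\det T)^{k/2-(n+1)/4+\varepsilon}$ for the $T$-th coefficient. Kitaoka \cite{Ki} and B\"ocherer and Kohnen \cite{BK} obtained upper bounds in this direction; see \cite{As,CMS} for recent work in degree two.

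The conjecture has exceptions, which come from special constructions. B\"ocherer and Raghavan \cite{BR} and Kohnen \cite{Ko} observed that Saito--Kurokawa lifts violate it, and certain theta series and Ikeda lifts do so as well; see \cite{Ko,DK}. In degree two it is still expected to hold for forms which are not lifts. One is thus led to ask whether, in general, the conjecture holds for the cusp forms whose Hecke eigenvalues satisfy the Ramanujan conjecture. We answer this question for Hermitian cusp forms of degree at least seven.

Let $E$ be an imaginary quadratic field and $G_n=U(n,n)$ the associated quasi-split unitary group over $\Q$. Let $F$ be a Hermitian cusp form of degree $n$ and weight $k$ for a congruence subgroup. At each cusp it has an expansion
\[
(F|_k\gamma)(Z)=\sum_{T>0}a(T;F|_k\gamma)\exp(2\pi i\tr(TZ)),\qquad \gamma\in G_n(\Q).
\]
Let $\delta(F)$ be the infimum of the real numbers $\delta$ such that
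\begin{equation}\label{eq:RS}
a(T;F|_k\gamma)=O_{F,\gamma,\delta}\bigl((\det T)^{(k-n)/2+\delta}\bigr)\qquad\text{for every }\gamma\in G_n(\Q).
\end{equation}
Here $(k-n)/2$ is the exponent which the Rankin--Selberg method gives on average over $T$. The Hermitian version of the Resnikoff--Salda\~na conjecture is the inequality $\delta(F)\le0$.

We call $F$ \emph{tempered} if the automorphic representation generated by $F$ has an irreducible constituent which is tempered at almost all primes. For a Hecke eigenform, this is the Ramanujan conjecture at almost all primes. Put
\[
d_n=\Bigl[\frac{n-3}2\Bigr],\qquad \delta_n=\frac{[d_n^2/4]}{2[n/2]+2}.
\]
Thus $\delta_7=1/8$, $\delta_8=1/10$, $\delta_9=1/5$, and $\delta_n\ge(n-10)/16$ for all $n\ge7$.

\begin{mainthm}
Let $n\ge7$. Let $F$ be a non-zero Hermitian cusp form of degree $n$, of any weight, for any congruence subgroup. Then $\delta(F)>0$. If $F$ is tempered, then $\delta(F)\ge\delta_n$.
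\end{mainthm}

In these degrees, therefore, the conjecture cannot be repaired by excluding a class of cusp forms. The reason is that the Fourier--Jacobi expansion of a tempered form always contains non-tempered forms of about half its degree. To find them, we start from a non-zero theta lift of $F$ to a unitary group in $2n+1$ variables, which we obtain from the criterion of Gan, Qiu and Takeda \cite{GQT}. We show that a partial constant term of this lift is non-zero, and we unfold it by the Rankin--Selberg method. The result is a cusp form of degree $n-1$ with a non-zero theta lift in $2n-2$ variables. One unitary group has lost two variables and the other has lost three. By repeating this step we reach a cusp form which comes from a much smaller group.

In Section 2, we recall Hermitian cusp forms, Weil representations and theta decompositions. In Section 3, we recall the theta lift and state the theorem on Fourier--Jacobi expansions from which the Main Theorem follows. In Section 4, we study the partial constant term. In Section 5, we carry out the local computations. In Section 6, we complete the proof and compare the result with earlier work.

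\subsection*{Notation.}
We denote by $\A$ the adele ring of $\Q$, by $\A_f$ its finite part, and by $\A_E$ the adele ring of $E$. Let $\epsilon_E$ be the quadratic character attached to $E$. Let $\psi$ be the character of $\A/\Q$ with $\psi_\infty(x)=\exp(2\pi ix)$. We write $A^*={}^t\bar A$ for a matrix $A$, and $[x]$ for the integral part of a real number $x$. For an algebraic group $G$ over $\Q$ we put $[G]=G(\Q)\backslash G(\A)$; it has volume one if $G$ is unipotent. Spaces of Schwartz--Bruhat functions are denoted by $\Sc$. All Hecke characters are unitary.

\section{Preliminaries}

\subsection{The Group $U(n,n)$ and Hermitian Cusp Forms}
Put $J=\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$ and $G_n=\{g\in\mathrm{Res}_{E/\Q}\GL_{2n}\mid gJg^*=J\}$. For invertible $A$ and Hermitian $X$, put
\[
\m(A)=\begin{pmatrix}A&0\\0&(A^*)^{-1}\end{pmatrix},\qquad \n(X)=\begin{pmatrix}1_n&X\\0&1_n\end{pmatrix}.
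\]
Let $N_n$ be the group of all $\n(X)$. An element $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ of $G_n(\R)$ acts on the Hermitian upper half space, and we put $j(g,Z)=\det(CZ+D)$ and $(F|_kg)(Z)=j(g,Z)^{-k}F(gZ)$. Let $K_n\cong U(n)\times U(n)$ be the stabilizer of $\bm i=i1_n$.

\begin{defn}
Let $\Cu_{n,k}$ be the space of functions $\varphi$ on $[G_n]$, right invariant under some open subgroup of $G_n(\A_f)$, such that for each $g_f\in G_n(\A_f)$ there is a cusp form $F_{g_f}$ of weight $k$ with
\[
\varphi(g_\infty g_f)=(F_{g_f}|_kg_\infty)(\bm i)\qquad(g_\infty\in G_n(\R)).
\]
We denote the Fourier coefficients of $F_{g_f}$ by $a(T;\varphi,g_f)$. Let $\delta(\varphi)$ be the infimum of the $\delta$ such that $a(T;\varphi,g_f)=O_{g_f}((\det T)^{(k-n)/2+\delta})$ for every $g_f$.
\end{defn}

Put $W_T(g;\varphi)=\int_{[N_n]}\varphi(\n(X)g)\psi(-\tr(TX))\,dX$. For real $y>0$ we have
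\begin{equation}\label{eq:W}
W_T(\m(y1_n)g_f;\varphi)=y^{nk}a(T;\varphi,g_f)\exp(-2\pi y^2\tr T).
\end{equation}
A cusp form $F$ for $G_n(\Q)\cap K_f$, where $K_f$ is open and compact, defines a function on $G_n(\Q)G_n(\R)K_f$. Its extension by zero is an element $\varphi_F$ of $\Cu_{n,k}$, and $\delta(\varphi_F)=\delta(F)$.

The $G_n(\A_f)$-module $\Cu_{n,k}$ is admissible and unitary, hence semisimple. By a \emph{constituent} we mean an irreducible submodule $\pi=\otimes'_p\pi_p$. It generates an irreducible cuspidal automorphic representation, whose real component $\pi_\infty$ is the unitary lowest weight module $L_k$ with lowest $K_n$-type $j(\cdot,\bm i)^{-k}$. All non-zero vectors of $\pi$ have the same exponent, which we denote by $\delta(\pi)$. If $\pi$ lies in the module generated by $\varphi$, then $\delta(\pi)\le\delta(\varphi)$. We call $\pi$ tempered if almost all $\pi_p$ are tempered.

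\subsection{Weil Representations}
Let $V$ be a non-degenerate Hermitian space over $E$ of signature $(a,b)$. We say that a Hecke character $\chi$ of $E$ is \emph{adapted} to $V$ if
\[
\chi|_{\A^\times}=\epsilon_E^{a+b},\qquad \chi_\infty(z)=(z/|z|)^{b-a}.
\]
We only consider pairs $(V,\chi)$ of this kind. We fix a character $\chi_1$ adapted to signature $(1,0)$.

The Weil representation $\omega=\omega_{V,\chi}$ of $G_n(\A)\times U(V)(\A)$ is realized on $\Sc(V(\A)^n)$; see \cite{Ku2}. The group $U(V)$ acts linearly, and
\[
\omega(\m(A))\phi(x)=\chi(\det A)|\det A|_{\A_E}^{(a+b)/2}\phi(xA),\qquad
\omega(\n(X))\phi(x)=\psi(\tr(X(x,x)))\phi(x),
\]
where $(x,x)$ is the Gram matrix. Orthogonal sums of spaces, with products of characters, correspond to tensor products. The Gaussian transforms under $K_n$ by $j(\cdot,\bm i)^{b-a}$.

Let $\HH$ be the hyperbolic plane. A partial Fourier transform realizes $\omega_{\HH,1}$ on $\Sc(\A_E^{2n})$. In this model $G_n$ acts linearly on row vectors $w$. A maximal unipotent subgroup of $U(\HH)$, identified with the additive group, acts by the characters $x\mapsto\psi(xq(w))$, where $q(w)$ is a fixed non-zero purely imaginary multiple of $wJw^*$.

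By Meyer's theorem, an indefinite Hermitian space over $E$ of dimension at least three is isotropic. Hence a space of signature $(a,b)$ with $a>b$ contains $\HH^b$.

\subsection{Theta Decomposition of Fourier--Jacobi Coefficients}
Let $n\ge2$, and let $w_0$ be the $(n+1)$-st standard basis vector of $E^{2n}$. Its stabilizer is the Jacobi group $R=H\rtimes G_{n-1}$, where $H$ is a Heisenberg group with center $\{\n(\mathrm{diag}(x,0,\dots,0))\}$. For $\varphi\in\Cu_{n,k}$ and $t\in\Q$, let $\varphi_t$ be the Fourier coefficient of $\varphi$ along this center for the character $\psi(tx)$. It vanishes unless $t>0$.

Let $t>0$. Take the Weil representation for $\chi_1$ and a line $Ev$ with $(v,v)=t$, and set the first of the $n$ variables equal to $v$. This gives the Schr\"odinger--Weil representation $\omega_t$ of $R(\A)$ on $\Sc(\A_E^{n-1})$. Its theta functions $\vartheta_t(x;\phi)=\sum_{\xi\in E^{n-1}}\omega_t(x)\phi(\xi)$ satisfy
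\begin{equation}\label{eq:orth}
\int_{[H]}\vartheta_t(ug;\phi)\overline{\vartheta_t(ug;\phi')}\,du=\langle\phi,\phi'\rangle\qquad(g\in G_{n-1}(\A)).
\end{equation}

\begin{lem}\label{lem:FJ}
For $\varphi\in\Cu_{n,k}$ and $t>0$, there is a finite expansion
\begin{equation}\label{eq:FJ}
\varphi_t(ug)=\sum_ih_i(g)\vartheta_t(ug;\phi_i)\qquad(u\in H(\A),\ g\in G_{n-1}(\A))
\end{equation}
with $h_i\in\Cu_{n-1,k-1}$ and $\delta(h_i)\le\delta(\varphi)$.
\end{lem}

\begin{proof}
This is the classical theta decomposition; see \cite[\S1]{Ik} for its adelic form. By holomorphy and invariance under an open subgroup, the functions $u\mapsto\varphi_t(ug)$ are theta functions for vectors in a fixed finite-dimensional space. This space has a basis $\phi_i=\phi^0\otimes\phi_{i,f}$, where $\phi^0(\xi)=\exp(-2\pi t(1+\xi\xi^*))$. The coefficients $h_i$ are holomorphic automorphic forms of weight $k-1$.

For a Hermitian matrix $T$ of size $n-1$ and a row vector $\xi\in E^{n-1}$, put
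\[
T_\xi=\begin{pmatrix}t&t\xi\\t\xi^*&T+t\xi^*\xi\end{pmatrix}.
\]
Comparing Fourier coefficients in \eqref{eq:FJ}, we obtain
\begin{equation}\label{eq:coef}
a(T_\xi;\varphi,g_f)=\sum_ia(T;h_i,g_f)\,\omega_t(g_f)\phi_{i,f}(\xi)\qquad(g_f\in G_{n-1}(\A_f)).
\end{equation}
Fix $g_f$. The functions $\omega_t(g_f)\phi_{i,f}$ are linearly independent on the dense subset $E^{n-1}$. Hence $a(T;h_i,g_f)$ is a linear combination of finitely many $a(T_\xi;\varphi,g_f)$, where the vectors $\xi$ and the scalars do not depend on $T$. Since $T_\xi>0$ if and only if $T>0$, the form $h_i$ is cuspidal. Since $\det T_\xi=t\det T$ and $(k-1)-(n-1)=k-n$, we have $\delta(h_i)\le\delta(\varphi)$.
\end{proof}

Let $\pi$ be a constituent of $\Cu_{n,k}$. We call a constituent $\sigma$ of $\Cu_{n-1,k-1}$ a \emph{theta component} of $\pi$ if it lies in the module generated by some $h_i$ attached to some $\varphi\in\pi$ and $t>0$. Then $\delta(\sigma)\le\delta(\pi)$. Descending to degree one, we also see that $\Cu_{n,k}\neq0$ implies $k\ge n$.

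\section{Theta Lift and Main Theorem}

\subsection{Theta Lift}
Let $\pi$ be a constituent of $\Cu_{n,k}$. For $\varphi\in\pi$ and $\phi\in\Sc(V(\A)^n)$, put
\[
\theta_V(g,h;\phi)=\sum_{x\in V^n}\omega(g,h)\phi(x),\qquad
\theta(\phi,\varphi)(h)=\int_{[G_n]}\theta_V(g,h;\phi)\overline{\varphi(g)}\,dg.
\]
The integral is continuous in $\phi$. Let $\Theta_{V,\chi}(\pi)$ be the span of the functions $\theta(\phi,\varphi)$. It is stable under $U(V)(\A)$ and under right derivatives. We say that $\pi$ \emph{occurs} for $(V,\chi)$ if $\Theta_{V,\chi}(\pi)\ne0$. At a place $v$, we say that $\pi_v$ occurs for $(V_v,\chi_v)$ if it is a quotient of the local Weil representation. Global occurrence implies local occurrence.

The spaces \emph{below} $V$ are the spaces $V'$ with $V\cong V'\oplus\HH^j$ for some $j\ge1$. They are taken with the same character $\chi$.

\begin{prop}[{\cite{Ra,Wu}}]\label{prop:tower}
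If $\pi$ occurs for no space below $V$, then $\Theta_{V,\chi}(\pi)$ is cuspidal. In particular, its elements are bounded.
\end{prop}

Let $L(s,\pi\times\chi)$ be the complete standard $L$-function of the doubling method. It is meromorphic, it has degree $2n$ over $E$, and its local factors have no zeros. We use the following case of the Rallis inner product formula and the local-global non-vanishing criterion. It is the case $m=d(n)+1$ in the notation of \cite{GQT}.

\begin{prop}[{\cite[\S1]{GQT}}]\label{prop:GQT}
Let $\dim V=2n+1$. Assume that $\pi$ occurs for no space below $V$, and that $\pi_v$ occurs for $(V_v,\chi_v)$ at every place $v$. Then $L(s,\pi\times\chi)$ is holomorphic at $s=1$, and $\pi$ occurs for $(V,\chi)$ if and only if $L(1,\pi\times\chi)\ne0$.
\end{prop}

\subsection{Main Theorem}
Put $e=2$ if $n$ is odd and $e=1$ if $n$ is even. We shall deduce the Main Theorem from the following statement.

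\begin{thm}\label{thm:descent}
Let $n\ge7$, and let $\pi$ be a tempered constituent of $\Cu_{n,k}$. Then there are an integer $r$ with $[n/2]+1\le r\le n$ and a constituent $\sigma$ of $\Cu_{r,k-n+r}$ with the following properties.
\begin{itemize}
\item[(1)] $\sigma$ is obtained from $\pi$ by passing $n-r$ times to a theta component.
\item[(2)] $\sigma$ occurs for a pair $(V,\chi)$ with $\dim V\le r+4-e$.
\end{itemize}
\end{thm}

Note that $2r-\dim V\ge[n/2]+e-3=d_n\ge2$. As we shall see, this forces $\sigma$ to be non-tempered.

\section{Constant Terms and Rankin--Selberg Integrals}

Assume in this section that $V\supset\HH^3$. After scaling the form by a purely imaginary element of $E$, we identify $U(\HH^3)$ with $G_3$, and $U(\HH)^3$ with the standard subgroup $G_1^3$. The $i$-th factor $G_1$ contains a copy of $\SL_2$. Let $Z_i$ be its upper unipotent subgroup and $\SO(2)_i$ its real rotation group. Thus $Z_i$ corresponds to the $i$-th diagonal entry of $X$ in $\n(X)\in N_3$.

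The group $Z_1$ is only the center of a unipotent radical of $U(V)$, so a cusp form may have a non-zero constant term along it. Cusp forms without such a term are called hypercuspidal, after Piatetski-Shapiro. We first give a condition which excludes this.

\begin{prop}\label{prop:const}
Let $\mathcal A$ be a space of bounded smooth functions on $[U(V)]$, stable under $U(V)(\A)$ and under right derivatives. Assume that $\mathcal A$ contains a non-zero function fixed by $\SO(2)_1$. Then $\int_{[Z_1]}f(z)\,dz\neq0$ for some $f\in\mathcal A$.
\end{prop}

\begin{proof}
Suppose that all these integrals vanish. For $f\in\mathcal A$ and a Hermitian matrix $B$ of size three over $E$, put
\[
f_B(h)=\int_{[N_3]}f(\n(X)h)\psi(-\tr(BX))\,dX.
\]
Then $f_B=0$ if $B_{11}=0$. We have $f_B(\m(A)h)=f_{A^*BA}(h)$ for $A\in\GL_3(E)$, so $f_B=0$ whenever $B$ represents zero non-trivially. By Meyer's theorem, only definite matrices $B$ remain. Therefore the Fourier expansion of any $f\in\mathcal A$ along $Z_1\times Z_2$ involves only frequencies $(t_1,t_2)$ with
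\begin{equation}\label{eq:sign}
t_1t_2>0.
\end{equation}

Take $f\ne0$ fixed by $\SO(2)_1$. Since $U(V)(\Q)$ is dense in $U(V)(\R)$, we may translate $f$ by an element of $U(V)(\A_f)$ and assume that $f(1)\ne0$. The restriction of $f$ to the first two copies of $\SL_2(\R)$ is a function on $Y=(\Gamma(N)\backslash\SL_2(\R))^2$ for some $N$. Let $\mathcal U$ be the space spanned by this function and its right derivatives of all orders. Let $X_i$ be the right derivative along $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ in the $i$-th variable. With the invariant probability measure on $Y$, put
\[
Q(u,u')=-\int_YX_1X_2u\cdot\overline{u'}\qquad(u,u'\in\mathcal U).
\]

We evaluate $Q(u,u)$ on closed horocycles. Put $g_{x,y}=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\mathrm{diag}(y^{1/2},y^{-1/2})$ and write
\[
u(g_{x_1,y},g_{x_2,y})=\sum_{t_1,t_2}u_{t_1,t_2}(y)\exp(2\pi i(t_1x_1+t_2x_2)).
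\]
At these points $X_i$ acts as $y\,\partial/\partial x_i$. As $y\to0$, the horocycles $\{g_{x,y}\mid 0\le x\le N\}$ become equidistributed in $\Gamma(N)\backslash\SL_2(\R)$; see \cite{Sa}. Their products therefore become equidistributed in $Y$. Since all the functions are bounded, Parseval's identity and \eqref{eq:sign} give
\[
Q(u,u)=\lim_{y\to0}\,4\pi^2y^2\sum_{t_1,t_2}t_1t_2\,|u_{t_1,t_2}(y)|^2\ \ge0 .
\]
Thus $Q$ is a positive semidefinite Hermitian form on $\mathcal U$.

On the other hand, $f$ is fixed by $\SO(2)_1$, and this group commutes with $X_2$. In $Q(f,f)$ we may therefore replace $X_1$ by its average under the adjoint action of $\SO(2)_1$. This average lies in the Lie algebra of $\SO(2)_1$ and kills $f$. Hence $Q(f,f)=0$. The Cauchy--Schwarz inequality gives $Q(f,X_1X_2f)=0$, that is, $X_1X_2f=0$ on $Y$. By \eqref{eq:sign}, all $f_{t_1,t_2}(1)$ vanish. This contradicts $f(1)\ne0$.
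\end{proof}

We next unfold the constant term of a theta lift. We use the mixed model, as in Rallis's proof of the tower property \cite{Ra}. Write $V=\HH\oplus V_1$, where $\HH$ is the first hyperbolic plane.

\begin{prop}\label{prop:unfold}
Let $r\ge2$, and let $\sigma$ be a constituent of $\Cu_{r,k}$ which does not occur for $(V_1,\chi)$. Assume that $\int_{[Z_1]}f(z)\,dz\ne0$ for some $f\in\Theta_{V,\chi}(\sigma)$. Then there is a vector $v\in V_1$ with $(v,v)>0$ such that some theta component of $\sigma$ occurs for $(V',\chi\chi_1^{-1})$, where $V'$ is the orthogonal complement of $v$ in $V_1$.
\end{prop}

\begin{proof}
By continuity, we may assume that $f=\theta(\phi_1\otimes\phi_2,\varphi)$ with $\phi_1\in\Sc(V_1(\A)^r)$ and $\phi_2\in\Sc(\A_E^{2r})$. Put $\Phi(g)=\theta_{V_1}(g,1;\phi_1)\overline{\varphi(g)}$. This function is rapidly decreasing, and
\[
0\neq\int_{[Z_1]}f(z)\,dz=\int_{[G_r]}\Phi(g)\sum_{w\in E^{2r},\ q(w)=0}\phi_2(wg)\,dg.
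\]
The term $w=0$ vanishes because $\sigma$ does not occur for $V_1$. By Witt's theorem, the other vectors form the $G_r(\Q)$-orbit of $w_0$. The integral converges absolutely and unfolds to
\[
\int_{R(\A)\backslash G_r(\A)}\phi_2(w_0g)\Psi(g)\,dg,\qquad \Psi(g)=\int_{[R]}\Phi(xg)\,dx.
\]
Hence $\Psi\ne0$.

Put $\bm d(y)=\m(\mathrm{diag}(y,1,\dots,1))$. The function $\Psi$ is continuous, and it is left invariant under $R(\A)$ and under $\bm d(\Q^\times)$. We have $G_r(\R)=R(\R)\bm d(\R^\times)K_r$, and $\Q^\times$ is dense in $\R^\times$. It follows that $\Psi(g)\ne0$ for some $g\in K_rG_r(\A_f)$. Such an element preserves the space $\sigma$. Translating $\varphi$ and $\phi_1$ by $g$, we may assume that $\Psi(1)\ne0$.

On $R(\A)$ we have $\theta_{V_1}(x,1;\phi_1)=\sum_{v\in V_1}\theta_v(x)$, where
\[
\theta_v(x)=\sum_{\xi\in V_1^{r-1}}\omega(x)\phi_1(v,\xi).
\]
Each $\theta_v$ is a function on $[R]$, and $\sum_v|\theta_v|$ has moderate growth. Since $\varphi$ decreases rapidly on $[R]$, we obtain $\int_{[R]}\theta_v\overline\varphi\ne0$ for some $v$. Put $t=(v,v)$. Integration over the center of $H$ replaces $\varphi$ by $\varphi_t$, and so $t>0$.

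The function $\theta_v$ depends only on $\phi_1(v,\cdot)$. Use $V_1=Ev\oplus V'$. By continuity, we may assume that $\phi_1(v,\cdot)=\phi'\otimes\phi''$ with $\phi'\in\Sc(\A_E^{r-1})$ and $\phi''\in\Sc(V'(\A)^{r-1})$. Then
\[
\theta_v(ug)=\vartheta_t(ug;\phi')\,\theta_{V'}(g,1;\phi'')\qquad(u\in H(\A),\ g\in G_{r-1}(\A)),
\]
where the last factor is formed with $\chi\chi_1^{-1}$. By \eqref{eq:orth} and \eqref{eq:FJ},
\[
0\ne\int_{[R]}\theta_v\overline{\varphi_t}=\sum_i\langle\phi',\phi_i\rangle\int_{[G_{r-1}]}\theta_{V'}(g,1;\phi'')\overline{h_i(g)}\,dg,
\]
where $h_i$ and $\phi_i$ now denote the data of Lemma \ref{lem:FJ}. Some $h_i$ thus has a non-zero theta integral. We decompose the module generated by $h_i$ into constituents, and the assertion follows.
\end{proof}

\section{Local Computation}

\subsection{The Real Place}
We write $\omega_{a,b}$ for the real Weil representation attached to the signature $(a,b)$ and the adapted character. Then $\omega_{b,a}$ is the complex conjugate of $\omega_{a,b}$.

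We recall the Fock model for the group $G_r$; see \cite{KV,Ho}. It is the space $\mathcal P$ of polynomials in matrices $x^+,y^+$ of size $a\times r$ and $x^-,y^-$ of size $b\times r$. It is dense in the Schwartz space, and the constant $1$ corresponds to the Gaussian. We use the following facts.
\begin{itemize}
\item[(F1)] The group $U(a)$ acts linearly on the rows of $x^+,y^+$, and $U(b)$ on the rows of $x^-,y^-$.
\item[(F2)] The group $K_r=U(r)\times U(r)$ acts by $j(\cdot,\bm i)^{b-a}$ times a linear action on the columns. The first factor acts on $x^+$ and $x^-$ by mutually dual representations, and the second factor does the same on $y^+$ and $y^-$. Under the linear action, the $r\times r$ minors of $y^+$ transform by $j(\cdot,\bm i)^{-1}$.
\item[(F3)] For each entry $c$ of $x^+\,{}^tx^-$ or $y^+\,{}^ty^-$, some element of $\mathfrak u(a,b)_\C$ acts as multiplication by $c$ plus an operator which lowers the degree.
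\end{itemize}
For $a\ge r$, let $\Delta$ be the minor formed from the first $r$ rows of $y^+$. If $b=0$, then $\Delta^l$ is a lowest weight vector of weight $a+l$ for every $l\ge0$.

\begin{lem}\label{lem:real1}
Let $k\ge r$ and $r\le a\le r+b$. Then the representation $L_k$ of $G_r(\R)$ is a quotient of $\omega_{a,b}$.
\end{lem}

\begin{proof}
Put $l=r+b-a$, so that $\omega_{a,b}=\omega_{r,0}\otimes\omega_{0,l}\otimes\omega_{1,1}^{\otimes(a-r)}$. The unitary representation $\omega_{r,0}$ contains the lowest weight vector $\Delta^{k+l-r}$, so it has $L_{k+l}$ as a direct summand. The unitary representation $L_k\otimes\omega_{l,0}$ also contains $L_{k+l}$, generated by the product of the lowest weight vector and the Gaussian. We obtain a non-zero bounded intertwining map $\omega_{r,0}\to L_k\otimes\omega_{l,0}$. Contraction gives a non-zero continuous map $\omega_{r,0}\otimes\omega_{0,l}\to L_k$ on Schwartz functions. Finally, evaluation at $w=0$ is a non-zero $G_r(\R)$-invariant functional on $\omega_{1,1}$.
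\end{proof}

\begin{lem}\label{lem:real2}
Let $V\supset\HH^3$ have signature $(a,b)$. Let $\sigma$ be a constituent of $\Cu_{r,k}$ which occurs for $(V,\chi)$. If $a>r$ and $k\ge a-b$, then $\Theta_{V,\chi}(\sigma)$ contains a non-zero function fixed by $\SO(2)_1$.
\end{lem}

\begin{proof}
We follow Howe's reduction to harmonic polynomials \cite{Ho}. Choose an orthogonal basis of $V(\R)$ whose last positive vector and last negative vector are the eigenvectors of $\SO(2)_1$ in the first hyperbolic plane. Put $l=k-a+b$.

Let $\mathcal P_k\subset\mathcal P$ be the subspace on which $K_r$ acts by $j(\cdot,\bm i)^{-k}$. Since $\mathcal P$ is dense, there is a non-zero function $\theta(P\otimes\phi_f,\varphi)$ with $P\in\mathcal P_k$ and $\varphi\in\sigma$. Let $\mathcal M\subset\mathcal P_k$ be the span of the products of $l$ minors of $y^+$ of size $r$. By (F2) and the first fundamental theorem of invariant theory, $\mathcal P_k$ is the product of $\mathcal M$ and the algebra generated by the entries of $x^+\,{}^tx^-$ and $y^+\,{}^ty^-$. The space $\mathcal P_k$ is stable under $\mathfrak u(a,b)_\C$. By (F3) and induction on the degree, it is generated by $\mathcal M$ under this Lie algebra. Moreover, $\mathcal M$ is an irreducible $U(a)$-module containing $\Delta^l$.

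The theta lift is equivariant, so $\theta(\Delta^l\otimes\phi_f,\varphi)\ne0$. By (F1), the group $\SO(2)_1$ moves only the last rows of the four matrices. Since $a>r$, it fixes $\Delta^l$.
\end{proof}

\subsection{The Finite Places}
We call a prime $p$ \emph{good} for a constituent $\pi$ of $\Cu_{n,k}$ if $p$ is unramified in $E$ and $\pi_p$ has a non-zero vector fixed by $G_n(\Z_p)$.

\begin{lem}\label{lem:finite}
Let $\pi$ be a constituent of $\Cu_{n,k}$, and let $\chi|_{\A^\times}=\epsilon_E$.
\begin{itemize}
\item[(1)] For every prime $p$, the representation $\pi_p$ occurs for some space $V_p$ of dimension $2n+1$. For almost all $p$, we may take the space which has a self-dual lattice.
\item[(2)] Let $\ell$ be a good inert prime at which $\chi$ is ramified. Then $\pi_\ell$ occurs for both spaces of dimension $2n+1$, and for no space of smaller odd dimension.
\end{itemize}
\end{lem}

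\begin{proof}
At a split prime, every irreducible representation of $\GL_{2n}$ occurs with $\GL_{2n+1}$ by \cite{Mi}. At a non-split prime there are two Witt towers of odd dimension, and occurrence persists upwards in each of them. By the conservation relation \cite{SZ}, the two dimensions of first occurrence have sum $4n+2$. This proves the first part of (1). The second part is the unramified Howe correspondence, in which every unramified representation of the smaller group occurs; see \cite[Chapter 5]{MVW}.

Suppose that $\pi_\ell$ occurs for a space of odd dimension at most $2n-1$. Its Witt index is less than $n$. By Kudla's theorem on cuspidal supports (\cite{Ku1}, \cite[Chapter 3]{MVW}), one of the $n$ characters in the cuspidal support of $\pi_\ell$ is an unramified twist of $\chi_\ell$. This is impossible, since these characters are unramified. Both dimensions of first occurrence are therefore at least $2n+1$, and hence equal to $2n+1$.
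\end{proof}

Let $p$ be good for a constituent $\sigma$ of $\Cu_{r,k}$, and put $z=\m(p1_r)\in G_r(\Q_p)$. The spherical representation $\sigma_p$ embeds in a normalized principal series $\mathrm{Ind}(\mu)$, where $\mu$ is unramified and $|\mu|$ is antidominant; see \cite{Ca}. We define $s(\sigma_p)$ by $|\mu(z)|=p^{s(\sigma_p)}$. Write $p^{s_i}$ for the absolute values of the Satake parameters $\mu_i(p)$. There are $r$ of them if $p$ is inert. There are $2r$ of them if $p$ is split, and then unitarity shows that the $s_i$ are symmetric about zero. In both cases
\begin{equation}\label{eq:s}
s(\sigma_p)=\sum_i|s_i|.
\end{equation}
In particular, $s(\sigma_p)=0$ if and only if $\sigma_p$ is tempered. The next lemma is the Hermitian form of the mechanism behind the counterexamples in \cite{BR,Ko,DK}.

\begin{lem}\label{lem:growth}
We have $\delta(\sigma)\ge s(\sigma_p)/(2r)$.
\end{lem}

\begin{proof}
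Let $I$ be the Siegel parahoric subgroup of $G_r(\Z_p)$. Since $IzI=N_r(\Z_p)zI$, the operator
\[
U=\int_{N_r(\Z_p)}\sigma_p(uz)\,du\qquad(\mathrm{vol}\,N_r(\Z_p)=1)
\]
preserves the finite-dimensional space $\sigma_p^I$. Evaluation at the identity in $\mathrm{Ind}(\mu)$ is non-zero on the spherical vector. The modulus character takes the value $p^{-2r^2}$ at $z$, so this functional is an eigenfunctional of $U$ with eigenvalue $\lambda=p^{-r^2}\mu(z)$. Hence there is a non-zero $I$-invariant $\varphi\in\sigma$ with $U\varphi=\lambda\varphi$.

The group $G_r(\Q)$ is dense in $G_r(\Q_p)$. After translating $\varphi$ at the primes other than $p$, we may thus assume that $a(T;\varphi,1)\ne0$ for some $T$. The character $\psi(\tr(TX))$ is then trivial on $N_r(\Z_p)$. It follows that $W_T(z^\nu;\varphi)=\lambda^\nu W_T(1;\varphi)$ for $\nu\ge0$.

Let $\nu$ be sufficiently divisible, so that the component of $\gamma=\m(p^\nu1_r)\in G_r(\Q)$ away from $p$ and $\infty$ fixes $\varphi$. Since $W_T(\gamma g;\varphi)=W_{p^{2\nu}T}(g;\varphi)$, we have
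\[
W_T(z^\nu;\varphi)=W_{p^{2\nu}T}\bigl(\m(p^{-\nu}1_r)_\infty;\varphi\bigr).
\]
By \eqref{eq:W}, we obtain
\[
|a(p^{2\nu}T;\varphi,1)|=|p^{rk}\lambda|^\nu\,|a(T;\varphi,1)|=p^{\nu(r(k-r)+s(\sigma_p))}\,|a(T;\varphi,1)|.
\]
As $\det(p^{2\nu}T)=p^{2r\nu}\det T$, the assertion follows.
\end{proof}

\begin{lem}\label{lem:small}
Assume that a constituent $\sigma$ of $\Cu_{r,k}$ occurs for $(V,\chi)$, and that $d=2r-\dim V$ is positive. Then $\delta(\sigma)\ge[d^2/4]/(2r)$.
\end{lem}

\begin{proof}
Take a good split prime $p$ at which $\chi$ is unramified. Then $\sigma_p$ occurs in the theta correspondence for $(\GL_{2r},\GL_{2r-d})$. By \cite{Mi}, its Satake parameters include the numbers $\zeta p^{(d+1)/2-j}$ $(1\le j\le d)$ for some $\zeta$ with $|\zeta|=1$. By \eqref{eq:s},
\[
s(\sigma_p)\ge\sum_{j=1}^d\Bigl|\frac{d+1}2-j\Bigr|=\Bigl[\frac{d^2}4\Bigr].
\]
We conclude by Lemma \ref{lem:growth}.
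\end{proof}

\section{The Growth of the Fourier Coefficients}

\subsection{Proof of the Main Theorem}
We first construct the theta lift from which the induction starts.

\begin{lem}\label{lem:L}
Let $\pi$ be a tempered constituent of $\Cu_{n,k}$. Among the Hecke characters $\chi$ of $E$ with a given infinite component, at most $4n^2$ have the property that $L(s,\pi\times\chi)$ vanishes at $s=1$.
\end{lem}

\begin{proof}
Let $\mathcal X$ be a set of $M$ such characters. Let $S$ be a finite set of places outside which all the data are unramified and $\pi$ is tempered. The local factors have no zeros, so $L^S(s,\pi\times\chi)$ vanishes at $s=1$ for $\chi\in\mathcal X$. Let $s\to1^+$, put $\Lambda=-\log(s-1)$, and let $\mathfrak p$ run over the primes of $E$ outside $S$. By temperedness,
\[
\log L^S(s,\pi\times\chi)=\sum_{\mathfrak p}c(\mathfrak p)\chi(\mathfrak p)N\mathfrak p^{-s}+O(1),\qquad|c(\mathfrak p)|\le2n.
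\]
The real part is at most $-\Lambda+O(1)$. On the other hand, $\sum_{\mathfrak p}\chi\overline{\chi'}(\mathfrak p)N\mathfrak p^{-s}$ equals $\Lambda+O(1)$ if $\chi=\chi'$. It equals $O(1)$ otherwise, since $\chi\overline{\chi'}$ is then non-trivial and of finite order. Summing over $\mathcal X$ and using the Cauchy--Schwarz inequality, we obtain
\[
M\Lambda+O(1)\le2n\sum_{\mathfrak p}\Bigl|\sum_{\chi\in\mathcal X}\chi(\mathfrak p)\Bigr|N\mathfrak p^{-s}\le2n\sqrt M\,\Lambda+O(1).
\]
Therefore $M\le4n^2$.
\end{proof}

Put $b_0=(n+1+e)/2$. This is an integer, and $(n-e+b_0)+b_0=2n+1$.

\begin{prop}\label{prop:start}
A tempered constituent $\pi$ of $\Cu_{n,k}$ occurs for some pair $(V,\chi)$, where $V$ has signature $(n-e+b_0,b_0)$.
\end{prop}

\begin{proof}
Fix a good inert prime $\ell$ at which $\chi_1$ is unramified. There are infinitely many ring class characters $\eta$ of $E$ which are ramified at $\ell$. The characters $\chi=\chi_1^{n-e}\eta$ are adapted to the given signature and ramified at $\ell$. By Lemma \ref{lem:L}, we may choose one of them so that $L(s,\pi\times\chi)$ does not vanish at $s=1$.

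Let $V_\infty$ have the given signature. Since $k\ge n$ and $b_0\ge e$, Lemma \ref{lem:real1} shows that $\pi_\infty$ occurs for $V_\infty$. For $p\ne\ell$, choose $V_p$ as in Lemma \ref{lem:finite}(1). By Landherr's theorem \cite[Chapter 10, \S6]{Sch}, one of the two choices of $V_\ell$ makes these local spaces the completions of a global space $V$. By Lemma \ref{lem:finite}(2), $\pi_\ell$ occurs for $V_\ell$, and $\pi$ occurs for no space below $V$. The assertion now follows from Proposition \ref{prop:GQT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Call a pair of integers $(r,b)$ \emph{attained} if some constituent $\sigma$ of $\Cu_{r,k-n+r}$, obtained from $\pi$ by passing $n-r$ times to a theta component, occurs for a space of signature $(r-e+b,b)$ with an adapted character. By Proposition \ref{prop:start}, the pair $(n,b_0)$ is attained, and $b_0\ge3$.

Suppose that $(r,b)$ is attained by $\sigma$ and $(V,\chi)$, where $b\ge3$ and $r-b\ge n-b_0$. Then $r\ge n-b_0+3=[n/2]+2$. In particular $r>e$, and so $V\supset\HH^3$.

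If $\sigma$ occurs for a space below $V$, then $(r,b')$ is attained for some $b'<b$. Otherwise, $\Theta_{V,\chi}(\sigma)$ consists of bounded functions by Proposition \ref{prop:tower}. Put $a=r-e+b$. We have $a>r$ because $b>e$, and $k-n+r\ge r>a-b$. By Lemma \ref{lem:real2}, the space $\Theta_{V,\chi}(\sigma)$ satisfies the hypothesis of Proposition \ref{prop:const}. Proposition \ref{prop:unfold} then gives a theta component of $\sigma$ which occurs for a space of signature $(a-2,b-1)$. The character $\chi\chi_1^{-1}$ is adapted to this space, and $a-2=(r-1)-e+(b-1)$. Thus $(r-1,b-1)$ is attained.

In either case $b$ decreases, $r-b$ does not decrease, and the new value of $r$ is at least $[n/2]+1$. After finitely many steps we attain a pair $(r,b)$ with $b\le2$ and $r\ge[n/2]+1$. The corresponding space has dimension $r-e+2b\le r+4-e$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
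Let $\pi$ be a constituent of the module generated by $\varphi_F$. If $F$ is tempered, we choose $\pi$ tempered. We have $\delta(F)\ge\delta(\pi)$.

If $\pi$ is not tempered, then $s(\pi_p)>0$ for some good prime $p$. Lemma \ref{lem:growth} gives $\delta(\pi)>0$.

If $\pi$ is tempered, take $r$, $\sigma$ and $V$ as in Theorem \ref{thm:descent}. Put $d=r+e-4$, so that $2\le d\le2r-\dim V$. By Lemmas \ref{lem:FJ} and \ref{lem:small},
\[
\delta(\pi)\ge\delta(\sigma)\ge\frac{[d^2/4]}{2r}.
\]
The right-hand side increases with $r$, since
\[
\frac{[(d+1)^2/4]}{[d^2/4]}\ge\frac{d+1}d\ge\frac{r+1}r.
\]
For $r=[n/2]+1$ we have $d=d_n$, and the right-hand side equals $\delta_n$. Hence $\delta(F)\ge\delta_n>0$.
\end{proof}

\subsection{Comparison with Previous Work}
For a Saito--Kurokawa lift, the large coefficients found in \cite{BR,Ko} are indexed by the multiples of a fixed matrix. Their growth reflects the Hecke eigenvalues of the lift itself. For a tempered form, this source of growth is absent. By \eqref{eq:coef} and the proof of Lemma \ref{lem:growth}, our large coefficients are indexed by matrices
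\[
A^*\begin{pmatrix}T_0&0\\0&p^{2\nu}T_1\end{pmatrix}A\qquad(\nu\to\infty),
\]
where $A$ is unipotent, $T_0$ has size $n-r$, $T_1$ has size $r$, and all three are fixed. Their growth reflects the Hecke eigenvalues of a theta component. These matrices are very sparse, which is why the exponent $(k-n)/2$ can still be correct on average.

The Main Theorem has the following limits. It does not specify the cusp at which \eqref{eq:RS} fails, when there is more than one. It says nothing about coefficients of fundamental discriminant, such as those studied in \cite{As}, or about tempered forms of degree $2\le n\le6$. The proof also does not apply to Siegel cusp forms. We used the infinite component of $\chi$ to obtain a space $V$ of Witt index about $n/2$ for every weight $k$, and symplectic--orthogonal dual pairs do not offer this freedom.

\end{document}
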